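\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Pp}{\Prob_p}
\newcommand{\psq}{p_c^{\square}}
\newcommand{\Ssq}{\mathcal{S}^{\square}}
\newcommand{\Sh}{\operatorname{Sh}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\CE}{\mathcal{E}}

\title[Spheres of plaquettes in $\Z^d$]{The critical probability for spheres of plaquettes in $\Z^d$ is of order $d^{-2}$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{percolation, plaquette, random sphere, area law, ample set}
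\subjclass[2010]{60K35, 82B20, 05D05}

\begin{document}

\begin{abstract}
We prove that the critical probability for the origin of $\Z^d$ to be surrounded by a sphere of closed plaquettes is at most $C/d^2$. This matches the lower bound of Grimmett and Holroyd up to a constant. It is smaller by a factor of order $d$ than the critical probabilities for percolation and for spheres that only have to avoid the open bonds. The obstruction applies to manifolds of every topology, and it places the passage from perimeter law to area law for embedded discs at order $d^{-2}$.
\end{abstract}

\maketitle

\section{Introduction}

We first describe the problem and the results, leaving the formal definitions to Section~\ref{secDef}.

\smallskip

Consider bond percolation on $\Z^d$, $d\geq3$, with parameter $p$. Each bond is crossed by a unit $(d-1)$-dimensional cube, its \emph{plaquette}, which is open or closed together with the bond. Below the critical probability $p_c$, the origin is surrounded by closed plaquettes. Motivated by entanglement percolation, Grimmett and Holroyd \cite{GH} studied when these plaquettes can be chosen to form a sphere. Let $\Ssq$ be the event that some union of closed plaquettes is homeomorphic to $S^{d-1}$ and has the origin in its inside. This event has positive probability for every $p<1$, and its critical probability is
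$$\psq:=\sup\{p\in[0,1] : \Pp(\Ssq)=1\}.$$

It is proved in \cite[Theorem 1]{GH} that $\psq\geq\mu_d^{-2}$, where $\mu_d\leq 2d-1$ is the connective constant. In the other direction $\psq\leq p_c$, and $p_c\sim 1/(2d)$ as $d\to\infty$ \cite{HS}. Couronn\'e \cite{C} relaxed the problem by allowing any polyhedral sphere that meets no open bond. He showed that such a sphere exists almost surely for $p<1/(8(d-1))$, so the relaxed critical probability has order $1/d$. His spheres are not made of plaquettes, and as far as we know the order of $\psq$ has remained undetermined between $d^{-2}$ and $d^{-1}$.

Our first main result determines it.

\begin{thm}\label{thSphere}
There is an absolute constant $C$ such that, for all $d\geq3$,
$$\frac1{(2d-1)^2}\leq\psq\leq\frac C{d^2}.$$
\end{thm}

The lower bound is that of \cite{GH}, and the upper bound is new. The spheres of \cite{GH} are star-shaped, and one could expect to gain a factor of order $d$ by dropping this restriction. Theorem~\ref{thSphere} shows that among spheres of plaquettes one gains at most a constant. In particular $\psq/p_c\to0$, and the transition occurs while almost all vertices are still isolated.

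\smallskip

The second result concerns the classical order parameter of plaquette percolation, the probability of spanning a large contour. Let
$$D_n=[-n-\tfrac12,n+\tfrac12]^{d-1}\times\{\tfrac12\},$$
and let $\gamma_n$ be the $(d-2)$-dimensional boundary of $D_n$. One speaks of a \emph{perimeter law} when the spanning probability decays exponentially in $n^{d-2}$, and of an \emph{area law} when it decays exponentially in $n^{d-1}$. If spanning is understood in the sense of homology, the change takes place at $p_c$. This is due to Aizenman, Chayes, Chayes, Fr\"ohlich and Russo \cite{ACCFR} for $d=3$, and to Duncan and Schweinhart \cite{DS} in general. For embedded surfaces it takes place much earlier.

\begin{thm}\label{thDisc}
There is an absolute constant $C$ such that the following holds for all $d\geq3$ and $n\geq1$.
\begin{enumerate}
\item[(a)] If $p\leq 1/(8d^2)$, the probability that $\gamma_n$ is the boundary of a topological disc made of closed plaquettes is at least $\exp(-(2n+1)^{d-2})$.
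\item[(b)] If $p\geq C/d^2$, the probability that $\gamma_n$ is the boundary of a compact topological manifold made of closed plaquettes is at most $\exp(-n^{d-1})$.
\end{enumerate}
\end{thm}

Grimmett, Holroyd and Kozma \cite{GHK} also considered topological constraints on surfaces of plaquettes, and constructed a topological hyperplane for small $p$. In dimension $3$, Duncan, Schweinhart and Sivakoff \cite{DSS} found an interval below $p_c$ in which entanglement forces large surfaces to have many handles. In our regime the obstruction is local, and handles are of no help.

Section~\ref{secDef} states a stronger form of the upper bounds and outlines the proof.

\section{Percolation, Plaquettes, Manifolds}\label{secDef}

Under $\Pp$, the nearest-neighbour edges of $\Z^d$ are open with probability $p$ and closed otherwise, independently. For $x\in\Z^d$ let $\kappa(x)=x+[-\frac12,\frac12]^d$. The faces of these cubes, of all dimensions, are called \emph{cells}. The $(d-1)$-cells are the plaquettes, and we call the $0$-cells \emph{corners}. For $K\subset\Z^d$, let $\partial K$ be the set of edges with exactly one endpoint in $K$, and let $M(K)$ be the union of their plaquettes.

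A \emph{surface} is a finite union of plaquettes. Its \emph{rim} is the union of the $(d-2)$-cells that lie in an odd number of its plaquettes. When the surface is a topological manifold, its rim is its boundary. A surface with empty rim is a cycle modulo $2$, so it equals $M(K)$ for a unique finite set $K$. We say that it \emph{encloses} the vertices of $K$. For a sphere these are the vertices in its inside, by the Jordan--Brouwer theorem. A corner of a surface $M$ is \emph{singular} if it is not on the rim and has no neighbourhood in $M$ homeomorphic to $\R^{d-1}$.

\begin{thm}\label{thFull}
There is an absolute constant $C$ such that the following holds whenever $d\geq3$ and $C/d^2\leq p\leq1$.
\begin{enumerate}
\item[(i)] With probability at least $1-\exp(-2^{d/2})$, every surface of closed plaquettes with empty rim that encloses $\{0,1\}^d$ has a singular corner.
\item[(ii)] For each $n\geq1$, with probability at least $1-\exp(-n^{d-1})$, every surface of closed plaquettes with rim $\gamma_n$ has at least $n^{d-1}/2$ singular corners.
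\end{enumerate}
\end{thm}

Part (ii) implies Theorem~\ref{thDisc}(b). Part (i) implies the upper bound of Theorem~\ref{thSphere}, as follows. The event in (i) is increasing. By the Harris inequality, with positive probability it occurs and all edges of $\{0,1\}^d$ are open. A sphere of closed plaquettes around the origin would then enclose $\{0,1\}^d$ and have no singular corner. Hence $\Pp(\Ssq)<1$.

\begin{rem}
These are statements about high dimension. We prove Theorem~\ref{thFull} with $C=10^9+1$ for $d\geq d_0$, and we have not tried to optimise either constant. Taking $C>d_0^2$ makes the statement empty for $d<d_0$. In particular we obtain nothing new about entanglement in $\Z^3$.
\end{rem}

Here is the reason for the exponent $2$. Take $K=\{x:x_1+\dots+x_d\leq0\}$, and call $x_1+\dots+x_d$ the level of $x$. Suppose that open edges force us to add to $K$ a vertex $z$ of level $2$. We must then add all but one of its $d$ neighbours of level $1$, since otherwise four plaquettes of $M(K)$ meet along a $(d-2)$-cell. These neighbours send about $d^2p$ open edges to new vertices of level $2$, which must be added in turn. When $d^2p$ is large, the repairs do not stop.

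The difficulty is that a general surface has no levels, and that it is chosen after the percolation configuration is known. We work in a single hypercube $\{0,1\}^d$. In Section~\ref{secAmple} we show that a manifold cuts it into two \emph{ample} sets, and that the boundary of an ample set is almost area-minimising. In Section~\ref{secFrame} we construct a small deterministic family of \emph{frames}, one of which provides a substitute for the levels of any given balanced ample set. In Section~\ref{secChain} we show that for a fixed frame the repairs are so unlikely to stop that a union bound over the frames is possible. Section~\ref{secLattice} returns to $\Z^d$.

\section{Ample sets and Manifolds}\label{secAmple}

Let $Q=\{0,1\}^d$, $N=2^d$ and $[d]=\{1,\dots,d\}$. For $x\in Q$ and $J\subset[d]$, we write $x+J$ for the vertex obtained by flipping the coordinates in $J$, and $x+j$ for $x+\{j\}$. A \emph{face} with \emph{direction set} $S$ is a set $\{x+J:J\subset S\}$, and its dimension is $|S|$. For $K\subset Q$, the complement $K^c$ and the boundary $\partial K$ are taken in $Q$. We write $e(K)$ for the number of edges inside $K$, and
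$$\chi(K)=\sum_{\text{faces }G\subset K}(-1)^{\dim G}.$$
Every face $F$ has $\chi(F)=1$.

\begin{defi}
A set $K\subset Q$ has property {\rm(E)} if $\chi(K\cap F)=1$ for every face $F$ that meets $K$. It is ample if both $K$ and $K^c$ have property {\rm(E)}. It is balanced if $N/4\leq|K|\leq3N/4$.
\end{defi}

Ample sets are the lopsided sets of Lawrence \cite{L}. They have many equivalent definitions \cite{BCDK,BCDK2,BR}, and they are related to shellings of the cross-polytope \cite{CCMW}. We use only the definition above.

For $u\in\Z^d$, let $Q_u$ be the translate of $Q$ by $u$. Its centre $u^*=u+(\frac12,\dots,\frac12)$ is a corner, and its edges correspond to the plaquettes containing $u^*$.

\begin{prop}\label{propTop}
Let $K\subset\Z^d$. Suppose that $u^*\notin M(K)$, or that $u^*$ has a neighbourhood in $M(K)$ homeomorphic to $\R^{d-1}$. Then $K\cap Q_u$ is an ample subset of $Q_u$.
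\end{prop}

\begin{proof}
Let $U$ and $U'$ be the unions of the cubes $\kappa(x)$ over $x\in K$ and over $x\notin K$. Then $U\cup U'=\R^d$ and $U\cap U'=M(K)=:M$. The map $G\mapsto G^*=\bigcap_{x\in G}\kappa(x)$ is an inclusion-reversing bijection from the faces of $Q_u$ to the cells containing $u^*$, and $\dim G^*=d-\dim G$. Moreover $G^*\subset U'$ if and only if $G\not\subset K$.

It suffices to consider a face $F$ of $Q_u$ that meets both $K$ and its complement, so that $F^*\subset M$. For a union of cells $Y$, let $\mathsf C(Y)$ be its cellular chain complex over $\F_2$, modulo the cells that do not contain $F^*$. The homology of $\mathsf C(Y)$ is the local homology $H_*(Y,Y\setminus\{a\};\F_2)$, for any $a$ in the relative interior of $F^*$. Taking $a$ close to $u^*$, we see that $\mathsf C(M)$ has homology $\F_2$ in degree $d-1$ and none in other degrees. Likewise $\mathsf C(\R^d)$ has homology only in degree $d$, where its only nonzero cycle is $\sum_{x\in F}\kappa(x)$. This cycle lies neither in $U$ nor in $U'$, so $\mathsf C(U)$ and $\mathsf C(U')$ have no homology in degree $d$.

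Consider the long exact sequence of
$$0\to\mathsf C(M)\to\mathsf C(U)\oplus\mathsf C(U')\to\mathsf C(\R^d)\to0.$$
The connecting map from degree $d$ to degree $d-1$ is an injection $\F_2\to\F_2$, hence a bijection. So $\mathsf C(U)$ and $\mathsf C(U')$ have no homology at all. The Euler characteristic of $\mathsf C(U')$ therefore vanishes, which says that $\chi(F)-\chi(K\cap F)=0$. Thus $\chi(K\cap F)=1$, and by symmetry $\chi(F\setminus K)=1$.
\end{proof}

From here to the end of Section~\ref{secChain}, $d$ is larger than an absolute constant. The notation $o(\cdot)$ refers to $d\to\infty$, uniformly in all the sets involved. Let $m=\lceil d/3\rceil$, and let $T(K)$ be the set of vertices of $K$ that lie in no $m$-dimensional face contained in $K$.

\begin{prop}\label{propAmple}
Let $K\subset Q$ be ample.
\begin{enumerate}
\item[(a)] If $x,\,x+J\in K$ and $J\neq\emptyset$, then $x+j\in K$ for some $j\in J$.
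\item[(b)] $|T(K)|\leq Ne^{-d/18}$.
\item[(c)] Every $W\subset Q$ satisfies $|\partial W|\geq|\partial K|-d^{2/3}|W\sd K|-N/d$.
\end{enumerate}
\end{prop}

The proof uses two known lemmas (see \cite{BCDK,BR,H}), whose short proofs we include. A set $K$ \emph{shatters} $S\subset[d]$ if its projection to $\{0,1\}^S$ is onto. Let $\Sh(K)$ be the family of sets shattered by $K$. Given $i\in[d]$, we write $K_0,K_1\subset\{0,1\}^{[d]\setminus\{i\}}$ for the two sections of $K$.

\begin{lem}\label{lemShatter}
If $K$ has property {\rm(E)}, then Proposition~\ref{propAmple}(a) holds, every $S\in\Sh(K)$ is the direction set of a face contained in $K$, and
$$|K|=|\Sh(K)|,\qquad e(K)=\sum_{S\in\Sh(K)}|S|.$$
\end{lem}

\begin{proof}
Fix $i$. Both sections have property (E), and for each face $F$ of $\{0,1\}^{[d]\setminus\{i\}}$,
$$\chi(K\cap(F\times\{0,1\}))=\chi(K_0\cap F)+\chi(K_1\cap F)-\chi(K_0\cap K_1\cap F).$$
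If $F$ meets both sections, then $\chi(K_0\cap K_1\cap F)=1$. Hence $K_0\cap K_1$ has property (E), and
\begin{equation}\label{eqMeet}
\text{every face that meets both $K_0$ and $K_1$ meets $K_0\cap K_1$.}
\end{equation}

For (a), choose $i\in J$. By \eqref{eqMeet}, there is $J'\subset J\setminus\{i\}$ such that $x+J'$ and $x+J'+i$ belong to $K$. If $J'=\emptyset$ take $j=i$. Otherwise conclude by induction on $|J|$.

We prove the other assertions by induction on the dimension, starting from the trivial dimension $0$. If $i\in S$, then by \eqref{eqMeet},
\begin{equation}\label{eqSh}
S\in\Sh(K)\iff S\setminus\{i\}\in\Sh(K_0)\cap\Sh(K_1)=\Sh(K_0\cap K_1).
\end{equation}
In that case $K_0\cap K_1$ contains a face with direction set $S\setminus\{i\}$, so $K$ contains one with direction set $S$. As $i$ is arbitrary, the assertion about faces follows. It implies that the members of $\Sh(K)$ avoiding $i$ are exactly those of $\Sh(K_0)\cup\Sh(K_1)$. With \eqref{eqSh}, this gives $|\Sh(K)|=|\Sh(K_0)|+|\Sh(K_1)|=|K|$. Finally, $K$ has $|K_0\cap K_1|=|\Sh(K_0\cap K_1)|$ edges in direction $i$, and this is the number of members of $\Sh(K)$ containing $i$.
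\end{proof}

\begin{lem}\label{lemShift}
For every $L\subset Q$ there is a family $\mathcal D\subset\Sh(L)$ that contains the direction set of every face contained in $L$, and satisfies $|\mathcal D|=|L|$ and $e(L)\leq\sum_{S\in\mathcal D}|S|$.
\end{lem}

\begin{proof}
Replace the sections $(L_0,L_1)$ in some direction by $(L_0\cup L_1,L_0\cap L_1)$. This preserves the cardinality and creates no new shattered set. It does not decrease the number of contained faces with any given direction set. After finitely many such operations we reach a down-set, which we identify with a family $\mathcal D$ of subsets of $[d]$. Its shattered sets, and also the direction sets of its faces, are exactly its members. It has $\sum_{S\in\mathcal D}|S|$ edges.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propAmple}]
It remains to prove (b) and (c). Let $T\subset K$, apply Lemma~\ref{lemShift} to $K\setminus T$, and put $\mathcal R=\Sh(K)\setminus\mathcal D$. Since $\mathcal D\subset\Sh(K)$, Lemma~\ref{lemShatter} gives $|\mathcal R|=|T|$. Each $S\in\mathcal R$ is the direction set of a face contained in $K$, and this face must meet $T$. If $T=T(K)$, it follows that $|S|<d/3$ for all $S\in\mathcal R$. Hoeffding's inequality then gives (b).

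For general $T$, use $|\partial K|=d|K|-2e(K)$ and Hoeffding's inequality again:
$$|\partial K|-|\partial(K\setminus T)|\leq\sum_{S\in\mathcal R}(d-2|S|)\leq d^{2/3}|T|+dNe^{-d^{1/3}/2}.$$
Apply this to $K$ with $T=K\setminus W$, and to $K^c$ with $T=W\setminus K$. Adding the two inequalities gives
$$2|\partial K|-|\partial(K\cap W)|-|\partial(K\cup W)|\leq d^{2/3}|W\sd K|+N/d.$$
Since $|\partial(K\cap W)|+|\partial(K\cup W)|\leq|\partial K|+|\partial W|$, we obtain (c).
\end{proof}

\section{Frames}\label{secFrame}

There are too many ample sets for a union bound, so we group them into a small number of classes. This is the strategy of the container method, which goes back to Kleitman and Winston \cite{KW}. Our first step, a net in the extreme eigenspaces of the graph, is the device known as subspace enumeration, see \cite{ABS}.

Fix the parameters
$$h=10^4,\qquad k=4h+5,\qquad t=k+3,\qquad \nu=\lceil Nd^{-k}\rceil.$$
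Norms and scalar products are those of $\ell^2(Q)$ with the counting measure. Let $P$ be the averaging operator, $Pf(x)=\frac1d\sum_{j}f(x+j)$.

\begin{defi}
A frame is a triple $(X,Z,A)$ of subsets of $Q$ such that
\begin{enumerate}
\item[(F1)] each vertex of $Z$ has at most $d/6$ neighbours outside $X$, and each vertex of $X$ has at least $d/12$ neighbours in $Z$.
\end{enumerate}
An ample set $K$ fits the frame if
\begin{enumerate}
\item[(F2)] $\|P\one_B\|^2\leq|B|/400$ for every $B\subset K\cap X$ with $|B|\geq\nu$;
\item[(F3)] $A\subset K$, and for each $z\in K\cap Z$ there is $I\subset[d]$ with $|I|=m$ such that $z+J\in A$ for all but at most $d^{t-1}$ of the $t$-element subsets $J$ of $I$.
\end{enumerate}
\end{defi}

The sets $X$ and $Z$, which may overlap, play the parts of the levels $1$ and $2$ in the sketch of Section~\ref{secDef}. The set $A$ is a portion of $K$ that the frame knows exactly.

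\begin{prop}\label{propFrame}
There is a family of $e^{o(\nu)}$ frames such that every balanced ample set $K$ fits a frame $(X,Z,A)$ of the family with
\begin{equation}\label{eqClose}
|Z\sd K^c|\leq2100\,|\partial K|/d.
\end{equation}
\end{prop}

\begin{proof}
Put $b=|\partial K|/d$. The edge-isoperimetric inequality $|\partial K|\geq\min(|K|,|K^c|)$ gives $b\geq N/(4d)$.

\smallskip
\emph{Step 1: a net.} The eigenvalues of $P$ are $1-2j/d$, with multiplicities $\binom dj$. Let $V$ be the sum of the eigenspaces whose eigenvalue exceeds $d^{-0.4}$ in absolute value. By Hoeffding's inequality, $\dim V\leq2N\exp(-d^{0.2}/2)$. Take a maximal $1$-separated subset $\mathcal N$ of the ball of radius $\sqrt N$ in $V$. Comparing volumes,
$$|\mathcal N|\leq(1+2\sqrt N)^{\dim V}=e^{o(\nu)}.$$
For each $L\subset Q$, choose $\phi_L\in\mathcal N$ within distance $1$ of the orthogonal projection of $\one_L$ on $V$. Then, for $j\leq2k$,
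\begin{equation}\label{eqNet}
\|P^j(\one_L-\phi_L)\|\leq1+d^{-0.4j}\sqrt N\leq2d^{-0.4j}\sqrt N.
\end{equation}

\smallskip
\emph{Step 2: a region where $K$ is rare.} Let
$$X_0=\{x\in Q\setminus T(K):P^2\phi_K(x)<1/20\},\qquad L=K\cap X_0.$$
By \eqref{eqNet}, we have $|P^2\one_K-P^2\phi_K|<1/40$ outside a set of at most $6400\,d^{-1.6}N=o(b)$ vertices. A vertex $x\in K\setminus T(K)$ has $P^2\one_K(x)\geq(m/d)^2\geq1/9$. Hence $|L|=o(b)$. All but $o(b)$ of the vertices of $K^c\setminus X_0$ have $P^2\one_K\geq1/40$. At most $2d|\partial K|$ walks of length two go from $K^c$ to $K$, so $\sum_{x\in K^c}P^2\one_K(x)\leq2b$. Therefore
$$|X_0\sd K^c|\leq80b+o(b).$$

\smallskip
\emph{Step 3: expansion.} Let $\varepsilon=400^{-k}$ and
$$X_1=\{x\in X_0:P^{2k}\phi_L(x)\leq\varepsilon/2\}.$$
At a vertex of $X_0\setminus X_1$, either $P^{2k}\one_L$ or $P^{2k}(\phi_L-\one_L)$ exceeds $\varepsilon/4$. By Markov's inequality and \eqref{eqNet},
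$$|X_0\setminus X_1|\leq4\varepsilon^{-1}|L|+64\,\varepsilon^{-2}d^{-1.6k}N=o(b).$$
So $|X_1\sd K^c|\leq81b$, and hence $|\partial X_1|\leq82db$.

Let $B\subset K\cap X_1$ with $|B|\geq\nu$. Then $B\subset L$, and by \eqref{eqNet},
$$\langle\one_B,P^{2k}\one_B\rangle\leq\langle\one_B,P^{2k}\one_L\rangle\leq\frac\varepsilon2|B|+2d^{-0.8k}\sqrt{N|B|}\leq\varepsilon|B|.$$
Jensen's inequality for the spectral measure of $\one_B$ gives $(\|P\one_B\|^2/|B|)^k\leq\varepsilon$. Thus (F2) holds for every $X\subset X_1$.

\smallskip
\emph{Step 4: pruning.} Start with $X=Z=X_1$. As long as (F1) fails, either remove from $Z$ a vertex with more than $d/6$ neighbours outside $X$, or remove from $X$ a vertex with fewer than $d/12$ neighbours in $Z$. Make the choices by a fixed rule. Writing $e(\cdot,\cdot)$ for the number of ordered adjacent pairs, consider
$$\Phi=7e(Z,X^c)+e(X,Z^c).$$
Removing from $Z$ a vertex with $a>d/6$ neighbours outside $X$ changes $\Phi$ by $d-8a<-d/3$. Removing from $X$ a vertex with $a<d/12$ neighbours in $Z$ changes $\Phi$ by $8a-d<-d/3$. Initially $\Phi=8|\partial X_1|\leq656db$, so there are at most $1968b$ removals. The final sets satisfy (F1), (F2) and \eqref{eqClose}.

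These sets are determined by $T(K)$, $\phi_K$ and $\phi_L$. By Proposition~\ref{propAmple}(b) and Step 1, there are $e^{o(\nu)}$ possibilities for them.

\smallskip
\emph{Step 5: the set $A$.} For $x\in Q$ and $I\subset[d]$ with $|I|=m$, let
$$\Sigma(x,I)=\{x+J:J\subset I,\ |J|=t\}.$$
Start with $A=\emptyset$. As long as some $\Sigma(x,I)\subset K$ has more than $d^{t-1}$ vertices outside $A$, add it to $A$. Since $Z$ avoids $T(K)$, the final set satisfies (F3). There are at most $Nd^{1-t}$ steps, each with at most $4^d$ choices. So the number of possible sets $A$ is $\exp(O(Nd^{2-t}))=e^{o(\nu)}$.
\end{proof}

We shall apply Proposition~\ref{propFrame} to both $K$ and $K^c$. The two resulting frames come close to each other in many places, because $\partial K$ is almost area-minimising.

\begin{lem}\label{lemPaths}
Let $K$ be balanced and ample, and let $b=|\partial K|/d$. Suppose that $|Z\sd K^c|\leq2100b$ and $|Z'\sd K|\leq2100b$. Then there are at least $Nd^{-2h-4}$ paths from $Z$ to $Z'$, of length at most $h$ and at mutual distance at least $3$.
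\end{lem}

\begin{proof}
Let $W_r$ be the set of vertices within distance $r$ of $Z'$. Suppose that $|W_h\cap Z|\leq b$. The set
$$(K\setminus Z')\cup(K^c\setminus Z)\cup(W_h\cap Z)$$
then has at most $4201b$ elements. It contains $W_h\setminus W_0$, and it contains $W_r\sd K$ for each $r\leq h$. Since $N/d\leq4b$, Proposition~\ref{propAmple}(c) gives $|\partial W_r|\geq db/2$ for $r\leq h$. Hence $|W_{r+1}\setminus W_r|\geq b/2$, and $|W_h\setminus W_0|\geq5000b$. This is a contradiction.

So $|W_h\cap Z|>b\geq N/(4d)$. A ball of radius $2h+2$ has at most $(d+1)^{2h+2}$ vertices. We can therefore choose $Nd^{-2h-4}$ or more vertices of $W_h\cap Z$ at mutual distance at least $2h+3$. Join each of them to $Z'$ by a shortest path, possibly of length $0$.
\end{proof}

\section{Stuck chains}\label{secChain}

This section proves the main estimate. Let $\lambda=10^9$.

\begin{thm}\label{thCube}
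Consider bond percolation on $Q$ with $p\geq(\lambda+1)/d^2$ and $d$ large. The probability that some balanced ample set has no open edge in its boundary is at most $e^{-\nu}\leq\exp(-2^dd^{-k})$.
\end{thm}

We shall twice use the following bound, valid for a sum $\xi$ of independent Bernoulli variables:
\begin{equation}\label{eqChernoff}
\Prob(\xi<s)\leq e^s\,\E e^{-\xi}\leq\exp(s-\E\xi/2).
\end{equation}
The \emph{parity} of a vertex is that of the sum of its coordinates.

\begin{lem}\label{lemGrowth}
Let $p=\lambda/d^2$. Fix a frame $(X,Z,A)$ and a set $R\subset Z$ of $\nu$ vertices of the same parity, at mutual distance at least $3$. The probability that some ample set $K\supset R$ fits the frame and has no open edge in $\partial K$ is at most $e^{-10\nu}$.
\end{lem}

\begin{proof}
Call $z\in Z$ \emph{usable} if it has a set $I$ as in (F3). For each usable $z$, fix such a set $I(z)$ and put
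$$\Gamma(z)=\{z+j:j\in I(z)\}\cap X.$$
By (F1), $|\Gamma(z)|\geq d/6$. A $t$-element subset $\{z+j:j\in J\}$ of $\Gamma(z)$ is \emph{exceptional for $z$} if $z+J\notin A$. There are at most $d^{t-1}$ such subsets. All these notions depend only on the frame.

Suppose that $K$ fits the frame and $z\in K\cap Z$. Then $z$ is usable. Since $A\subset K$, Proposition~\ref{propAmple}(a) shows that
\begin{equation}\label{eqExc}
\text{every $t$-element subset of $\Gamma(z)\setminus K$ is exceptional for $z$.}
\end{equation}
As $\binom st\geq(s/t)^t$ for $s\geq t$, it follows that
\begin{equation}\label{eqFew}
|\Gamma(z)\setminus K|\leq td^{1-1/t}=o(d).
\end{equation}

\smallskip
\emph{Chains.} For usable vertices $z_1,\dots,z_n$, write $B_i=\Gamma(z_1)\cup\dots\cup\Gamma(z_i)$, $Y_i=B_i\setminus B_{i-1}$ and $B=B_n$. A \emph{chain} of length $n\geq\nu$ consists of such vertices, together with edges $f_i$ for $\nu<i\leq n$, such that
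\begin{itemize}
\item $z_1,\dots,z_\nu$ are the elements of $R$ in a fixed order;
\item $|Y_i|\geq d/12$ for every $i$;
\item $f_i$ joins $z_i$ to a vertex of $Y_{a(i)}$, where $a(i)<i$ and $i\mapsto a(i)$ is nondecreasing.
\end{itemize}
There are at most $4^n$ choices for the map $a$, and then at most $d^2$ choices for each successive pair $(f_i,z_i)$. So there are at most $4^nd^{2(n-\nu)}$ chains of length $n$.

In a chain, the vertices $z_i$ are distinct and have the parity of $R$, while the vertices of $B$ have the other parity. In particular the edges $f_i$ are distinct. Let $\CE_i$ be the set of edges joining $Y_i$ to those vertices of $Z$ that have at most $d/12$ neighbours in $B$. By parity, the sets $\CE_i$ are disjoint. They contain no edge $f_j$, because $z_j$ has at least $d/6$ neighbours in $B$. Call the chain \emph{wide} if
$$\sum_{i=1}^n|\CE_i|\geq nd^2/288.$$

So far nothing is random. Now let $O_i$ be the set of vertices of $Y_i$ incident to an open edge of $\CE_i$. Call the chain \emph{stuck} if all the edges $f_i$ are open and, for each $i$, every $t$-element subset of $O_i$ is exceptional for $z_i$.

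\smallskip
\emph{If $K$ is as in the lemma, some wide chain is stuck.} Start with the vertices of $R$. They are usable, and their sets $\Gamma$ are disjoint. Suppose that $z_1,\dots,z_i\in K$ have been chosen. A \emph{candidate} with label $a\leq i$ is an open edge from $Y_a$ to a vertex $z\in K\cap Z$ with $|\Gamma(z)\setminus B_i|\geq d/12$. If there is no candidate, stop. Otherwise let $f_{i+1}$ be a candidate with the smallest label, and let $z_{i+1}$ be its endpoint $z$. A candidate at a later time with label $a\leq i$ is already a candidate at time $i$. So the labels are nondecreasing, and the procedure ends with a chain.

Suppose that an open edge of $\CE_i$ joins $y\in Y_i\cap K$ to $z$. Then $z\in K\cap Z$ and $|\Gamma(z)\setminus B|\geq d/6-d/12$. So this edge is still a candidate, which is impossible. Hence $O_i\subset\Gamma(z_i)\setminus K$, and the chain is stuck by \eqref{eqExc}.

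Next, $|B|\geq nd/12$, so \eqref{eqFew} gives $|B\setminus K|=o(|B|)$. In particular $|B\cap K|\geq\nu$. By (F2),
$$\|P\one_B\|\leq\|P\one_{B\cap K}\|+|B\setminus K|^{1/2}\leq\bigl(\tfrac1{20}+o(1)\bigr)|B|^{1/2},$$
and thus $\|P\one_B\|^2\leq|B|/288$. A vertex $z$ has $dP\one_B(z)$ neighbours in $B$. So the number of edges from $B$ to vertices with more than $d/12$ neighbours in $B$ is at most
$$\frac{12}d\sum_z\bigl(dP\one_B(z)\bigr)^2\leq\frac{d|B|}{24}.$$
By (F1), at least $d|B|/12$ edges join $B$ to $Z$. Therefore $\sum_i|\CE_i|\geq d|B|/24\geq nd^2/288$, and the chain is wide.

\smallskip
\emph{A wide chain is unlikely to be stuck.} Fix a wide chain of length $n$. Since $|\CE_i|\leq d^2$, at least $n/576$ indices have $|\CE_i|\geq d^2/576$. Consider such an index. The vertices of $Y_i$ belong to $O_i$ independently. A vertex incident to $r\leq d$ edges of $\CE_i$ does so with probability $1-(1-p)^r\in[pr/2,\lambda/d]$. Hence $\E|O_i|\geq\lambda/1152$. If the chain is stuck, then either $|O_i|<t$ or $O_i$ contains an exceptional set. By \eqref{eqChernoff}, and since $t=40008$, this has probability at most
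$$\exp(t-\lambda/2304)+d^{t-1}(\lambda/d)^t\leq e^{-300000}$$
for large $d$. These events, for different $i$, and the states of the edges $f_j$ are all independent. So the chain is stuck with probability at most $p^{n-\nu}e^{-500n}$.

Summing over the wide chains, the probability in the lemma is at most
$$\sum_{n\geq\nu}4^n(d^2p)^{n-\nu}e^{-500n}\leq\sum_{n\geq\nu}(4\lambda e^{-500})^n\leq e^{-10\nu}.\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thCube}]
We may assume that the configuration contains the union of two independent percolations $\omega_1$ and $\omega_2$, with parameters $d^{-2}$ and $\lambda d^{-2}$.

Consider the pairs of frames $(X,Z,A)$, $(X',Z',A')$ from Proposition~\ref{propFrame} for which $Z$ and $Z'$ are joined by a family of paths as in Lemma~\ref{lemPaths}. Fix one such family for each pair. There are $e^{o(\nu)}$ pairs. For every balanced ample $K$, there is a pair such that $K$ fits the first frame and $K^c$ fits the second.

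Fix a pair. Its paths are open in $\omega_1$ independently, each with probability at least $d^{-2h}$. The mean number of open paths is at least $Nd^{-4h-4}\geq d\nu/2$. By \eqref{eqChernoff}, at least $4\nu$ of them are open, except with probability at most $e^{-10\nu}$. Condition on such an $\omega_1$ and keep the first $4\nu$ open paths.

Suppose that $K$ corresponds to this pair and has no open edge in its boundary. Each kept path lies entirely in $K$ or entirely in $K^c$. So either $2\nu$ of them have their $Z$-endpoint in $K$, or $2\nu$ of them have their $Z'$-endpoint in $K^c$. Among these endpoints, choose a set $R$ of $\nu$ vertices of the same parity. Then $\omega_2$ belongs to the event of Lemma~\ref{lemGrowth} for $R$ and one of the two frames. Given $\omega_1$, there are at most $2\cdot2^{4\nu}$ choices for the frame and $R$. The total probability is therefore at most
$$e^{o(\nu)}\,(1+2\cdot2^{4\nu})\,e^{-10\nu}\leq e^{-\nu}.\qedhere$$
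\end{proof}

\section{Area law and perimeter law}\label{secLattice}

We first pass from one hypercube to $\Z^d$ by a Peierls argument in two-dimensional planes. The use of independent planes to prove an area law follows \cite{ACCFR}.

\begin{proof}[Proof of Theorem~\ref{thFull}]
We may assume that $d$ is large and $p\geq(\lambda+1)/d^2$. Call $u\in\Z^d$ \emph{bad} if $Q_u$ has a balanced ample subset whose boundary in $Q_u$ contains no open edge. By Theorem~\ref{thCube}, this has probability at most $\delta=\exp(-2^dd^{-k})$.

For $w\in\Z^{d-2}$, consider the plane $\Pi_w=\Z\times\{w\}\times\Z$. Two of its points are \emph{$*$-adjacent} if they are at $\ell^\infty$-distance $1$. Among any $\ell$ points of $\Pi_w$, at least $\ell/4$ have pairwise disjoint hypercubes. So the $\ell$ points are all bad with probability at most $\delta^{\ell/4}$.

If $u$ and $v$ are nearest neighbours, then $Q_u$ and $Q_v$ share half of their vertices. This has the following consequence.
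\begin{itemize}
\item[$(\dagger)$] Suppose that subsets of $Q_u$ and $Q_v$ agree on $Q_u\cap Q_v$ and that neither is balanced. Then their densities are both above $3/4$ or both below $1/4$.
\end{itemize}

\smallskip
(i) Suppose that $K\supset Q_0$ is finite, and that $M(K)$ consists of closed plaquettes and has no singular corner. In $\Pi_0$, take the nearest-neighbour component of $0$ among the points $u$ where $K\cap Q_u$ has density above $3/4$. It is finite, and its outer vertex boundary contains a $*$-circuit around $0$. By $(\dagger)$, $K\cap Q_u$ is balanced at each point $u$ of this circuit. By Proposition~\ref{propTop}, all these points are bad. The probability that such a circuit exists is at most
$$\sum_{\ell\geq4}\ell\,8^\ell\delta^{\ell/4}\leq\exp(-2^{d/2}).$$

\smallskip
(ii) Let $M$ be a surface of closed plaquettes with rim $\gamma_n$. The sum of $M$ and $D_n$ modulo $2$ has empty rim, so it equals $M(K)$ for a finite set $K$. Fix $w\in\{-n,-n+2,\dots,n-2\}^{d-2}$. The only points $u\in\Pi_w$ with $u^*\in\gamma_n$ are
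$$u_-=(-n-1,w,0)\quad\text{and}\quad u_+=(n,w,0).$$
Let $\Lambda$ be the set of the $2n$ points strictly between them. For $u\in\Pi_w\setminus\{u_-,u_+\}$, put
$$K_u=\begin{cases}K\sd\{x:x_d\leq0\}&\text{if }u\in\Lambda,\\ K&\text{otherwise.}\end{cases}$$
Then $M(K_u)$ coincides with $M$ near $u^*$. Call $u$ balanced if $K_u\cap Q_u$ is balanced. There are finitely many balanced points. By Proposition~\ref{propTop}, if $u$ is balanced then $u$ is bad or $u^*$ is a singular corner of $M$.

We claim that $u_-$ and $u_+$ are joined by a $*$-path whose other points are balanced. If not, planar duality gives a nearest-neighbour circuit of unbalanced points of $\Pi_w\setminus\{u_-,u_+\}$ that separates $u_-$ from $u_+$. For consecutive points $u,v$ of this circuit, $K_u$ and $K_v$ agree on $Q_u\cap Q_v$, with one exception. If the step joins a point of $\Lambda$ to the point just below it, they are complementary there. By $(\dagger)$, the density switches between high and low exactly at these steps, so their number is even. But a circuit separating $u_-$ from $u_+$ makes an odd number of such steps. This proves the claim.

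Call $\Pi_w$ \emph{spoiled} if some self-avoiding $*$-path of $2n$ steps from $u_-$ visits at least $n$ bad points after its start. This has probability at most $8^{2n}2^{2n}\delta^{n/4}\leq e^{-4n}$. A $*$-path from $u_-$ to $u_+$ has at least $2n$ intermediate points. So each plane that is not spoiled provides at least $n$ singular corners of $M$.

The $n^{d-2}$ planes involve disjoint sets of edges. The probability that at least half of them are spoiled is therefore at most $2^{n^{d-2}}e^{-2n^{d-1}}\leq e^{-n^{d-1}}$. Outside this event, every such $M$ has at least $n^{d-1}/2$ singular corners.
\end{proof}

For the perimeter law we use the good paths of Grimmett and Holroyd \cite{GH}. We replace their $\ell^1$-norm by a height function that is periodic in the first $d-1$ coordinates, which keeps the disc close to $D_n$.

\begin{proof}[Proof of Theorem~\ref{thDisc}(a)]
Let $\mathcal C=\{-n,\dots,n\}^{d-1}\times\Z$ and
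$$s(x)=x_d+\#\{i<d:x_i-n\text{ is odd}\}.$$
Each step of a path changes $s$ by $\pm1$, and each step out of $\mathcal C$ increases $s$. A path in $\mathcal C$ is \emph{good} if all its steps that increase $s$ use open edges. Let $K$ be the set of vertices reached by good paths from $\mathcal C\cap\{s\leq d\}$. It contains $\mathcal C\cap\{x_d\leq1\}$, and it is closed under steps that decrease $s$.

Let $s(x)=d+r$ with $r\geq1$. Counting the self-avoiding paths from $\{s=d\}$ to $x$ according to their number $j$ of decreasing steps gives
$$\Pp(x\in K)\leq\sum_{j\geq0}(2d)^{r+2j}p^{r+j}\leq2(4d)^{-r}.$$
So each vertical line contains on average at most $d+1$ vertices of $K^+=K\cap\{x_d\geq1\}$. In particular $K^+$ is almost surely finite.

Let $U=\bigcup_{x\in K}\kappa(x)$, and let $M$ be the union of the plaquettes of the edges of $\partial K$ incident to $K^+$. Then $M$ is the part of the topological boundary of $U$ at height at least $\frac12$, and it contains $\gamma_n$. To see that it is a disc, consider the flow
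$$\dot a_i=\sin\pi(a_i-n)\quad(i<d),\qquad\dot a_d=1.$$
For $x\in K$, put $\rho_i=\frac12$ if $x_i-n$ is even and $\rho_i=\frac32$ otherwise. The box
$$\prod_{i<d}[x_i-\rho_i,x_i+\rho_i]\times(-\infty,x_d+\tfrac12]$$
contains $\kappa(x)$ and is contained in $U$. The vector field points strictly outwards on all its sides. So the backward flow, run for any positive time, maps $U$ into its interior. Each trajectory therefore meets the boundary of $U$ at most once. Each forward trajectory from $D_n=U\cap\{a_d=\frac12\}$ does meet it, since $K^+$ is finite. Flowing back to height $\frac12$ is thus a continuous bijection from the compact set $M$ onto $D_n$, and it fixes $\gamma_n$. Hence $M$ is a disc with boundary $\gamma_n$.

The edges of $\partial K$ inside $\mathcal C$ are closed. Let $\xi$ be the number of edges from $K^+$ to $\Z^d\setminus\mathcal C$. Their states are independent of $K$, and
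$$\E\xi\leq2(d-1)(2n+1)^{d-2}(d+1)\leq2d^2(2n+1)^{d-2}.$$
By Jensen's inequality, all plaquettes of $M$ are closed with probability
$$\E(1-p)^\xi\geq\exp(-2p\,\E\xi)\geq\exp(-(2n+1)^{d-2}).\qedhere$$
\end{proof}

Together with \cite{GH}, our proof gives
$$\frac14\leq\liminf_{d\to\infty}d^2\psq\leq\limsup_{d\to\infty}d^2\psq\leq10^9+1.$$
It does not identify the constant, and we leave the following open.

\begin{conjecture}
The sequence $d^2\psq$ converges as $d\to\infty$.
\end{conjecture}

\end{document}
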